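# Uniform densities without amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pogorzelski, Richard and Strungaru proved that Leptin and Beurling densities agree on unimodular amenable groups. They also proved the uniform density formula for model sets that come from cocompact lattices over amenable groups. We prove the density formula in every locally compact group and for every lattice of finite covolume. One net of compact averaging sets, depending only on the group, works for all model sets at once. We also determine the exact relation between Leptin and Beurling densities in every locally compact group. Finally, we show that a unimodular group is amenable if and only if no Delone set has lower Beurling density greater than its upper Beurling density.

## 1. Introduction

### 1.1 Definitions

Let $G$ be a locally compact Hausdorff group with left Haar measure $m$ and modular function $\Delta$, so that $m(Es)=\Delta(s)m(E)$. Measures are positive Radon measures, and a locally finite set is identified with its counting measure.

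Let $K$ range over nonempty compact sets and $A$ over compact sets of positive Haar measure. The *Leptin densities* of a measure $\nu$ are
$$L^-_\nu=\sup_K\inf_A\frac{\nu(KA)}{m(A)},\qquad L^+_\nu=\inf_K\sup_A\frac{\nu(A)}{m(KA)}.$$
Its *Beurling densities* are $B^-_\nu=\sup_A b^-_\nu(A)$ and $B^+_\nu=\inf_A b^+_\nu(A)$, where
$$b^-_\nu(A)=\inf_{s\in G}\frac{\nu(As)}{m(As)},\qquad b^+_\nu(A)=\sup_{s\in G}\frac{\nu(As)}{m(As)}.$$
For unimodular $G$ these are the definitions of [PRS]. Leptin's invariant $I(G)=L^-_m$ equals $1$ if $G$ is amenable and $\infty$ otherwise [PRS, §3].

A set $\Lambda\subseteq G$ is *Delone* if $K\Lambda=G$ for some compact $K$, and the sets $V\lambda$, $\lambda\in\Lambda$, are pairwise disjoint for some unit neighbourhood $V$.

A *scheme* over $G$ consists of a locally compact group $H$ and a lattice $\mathcal L<G\times H$ that projects injectively to $G$ and densely to $H$. We write $c<\infty$ for the covolume and $\ell=(\ell_G,\ell_H)$ for lattice elements. The scheme is *uniform* if $\mathcal L$ is cocompact.

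A *window* is any relatively compact set $W\subseteq H$. Put
$$\Lambda_W=\{\ell_G:\ell\in\mathcal L,\ \ell_H\in W\},\qquad d^-(W)=\frac{m_H(W^\circ)}{c},\qquad d^+(W)=\frac{m_H(\overline W)}{c}.$$
The window $W$ and the model set $\Lambda_W$ are *regular* if $m_H(\partial W)=0$.

### 1.2 Previous results

The main results of [PRS] are the following.

* For unimodular $G$, one has $B^-_\nu\le L^-_\nu\le I(G)B^-_\nu$ and $B^+_\nu/I(G)\le L^+_\nu\le B^+_\nu$. If $G$ is also amenable, then $B_\nu^-=L_\nu^-\le L_\nu^+=B_\nu^+$ (Theorem 4.3).
* For amenable $G$ and a uniform scheme, $d^-(W)\le L^-_{\Lambda_W}\le L^+_{\Lambda_W}\le d^+(W)$. The corresponding counting estimates hold uniformly along strong Følner nets (Theorem 7.2 and Corollary 7.4).

For second countable groups and regular windows satisfying further conditions, Björklund, Hartnick and Pogorzelski [BHP] showed that the punctured hull of $\Lambda_W$ has a unique invariant probability measure, which is also the unique stationary one. This needs neither amenability nor cocompactness. Their formulas for averages over *sets* need suitable averaging sets to be available, such as Følner sets or balls in semisimple groups. Similarly, the lattice counting method of Gorodnik and Nevo [GN] assumes a well-rounded family satisfying the mean ergodic theorem.

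Enstad and Raum [ER] express Beurling densities through invariant measures on the hull when $G$ is amenable, unimodular and second countable. Together with [BHP], this gives $B^+_{\Lambda_W}=m_H(W)/c$ for the non-uniform model sets of [BHP] in such groups.

Outside amenable groups, results on weighted averages do not automatically give results on averages over sets. For discrete $G$, replacing finite sets by finitely supported probability measures in the definition of $B^+$ gives a density $\sigma_R\le B^+$. Solecki [Sol] found subsets of free groups with $\sigma_R$ near $0$ and $B^+$ near $1$.

### 1.3 New results

**Theorem A (universal averaging sets).** Every locally compact group $G$ has a net $(A_i)$ of compact sets of positive measure, eventually containing each compact subset of $G$, with the following property. For every scheme over $G$, every window $W$ and every compact $C\subseteq G\times H$,
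$$\limsup_i\ \sup_{(s,h)\in G\times H}\frac{|\Lambda_{Wh}\cap A_is|}{m(A_i)}\le d^+(W),\tag{1}$$
$$\liminf_i\ \inf_{(s,h)\in C}\frac{|\Lambda_{Wh}\cap A_is|}{m(A_i)}\ge d^-(W).\tag{2}$$
If the scheme is uniform, (2) also holds with $C=G\times H$.

If $G$ is $\sigma$-compact, then for any countable family of schemes with second countable groups $H$, one increasing sequence $(A_n)$ has these properties for all their windows.

In particular, $|\Lambda_W\cap A_i|/m(A_i)\to m_H(W)/c$ for every regular model set in $G$. Taking $H$ trivial, the same net counts the points of every lattice in $G$.

**Theorem B (density formula).** For every scheme over any locally compact group and every window $W$,
$$d^-(W)\le B^+_{\Lambda_W}\le d^+(W).$$
The same bounds hold for $B^-_{\Lambda_W}$ if the scheme is uniform. Otherwise $B^-_{\Lambda_W}=0$.

Thus a regular model set with $m_H(W)>0$ always has upper Beurling density $m_H(W)/c$. Its lower Beurling density has that value exactly when the scheme is uniform. This also shows that the restriction to compact $C$ in (2) is necessary for non-uniform schemes.

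**Theorem C (exact comparison and converse).** Let $G$ be any locally compact group.

(a) For every measure $\nu$,
$$L^-_\nu=I(G)\,B^-_\nu,\qquad L^+_\nu=B^+_\nu/I(G),$$
with the conventions $\infty\cdot0=0$ and $\infty/\infty=\infty$. If $G$ is amenable, then $b^\pm_\nu(A_i)\to B^\pm_\nu=L^\pm_\nu$ along every strong Følner net $(A_i)$.

(b) The group $G$ is amenable if and only if $B^-_\nu\le B^+_\nu$ for every measure $\nu$. If $G$ is unimodular and non-amenable, it contains a Delone set $\Lambda$ with $B^+_\Lambda<B^-_\Lambda$.

Theorems B and C(a) contain Theorems 7.2 and 4.3 of [PRS]. Part C(a) is a short refinement of their argument which needs neither unimodularity nor translation boundedness. The principal new results are Theorem A, Theorem B for general non-amenable groups, and Theorem C(b). The last shows that Theorem B depends on the structure of model sets: in every non-amenable unimodular group, even the inequality $B^-\le B^+$ fails for some Delone set.

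For discrete $G$, Theorem C(b) gives $B^+_\Lambda+B^+_{G\setminus\Lambda}<1$. Since $B^+$ is subadditive on amenable groups [Sol], **a discrete group is amenable if and only if $B^+$ is subadditive**. The corresponding question for $\sigma_R$ goes back to Solecki (see [Ban, §3]), and its answer can be deduced from work of Kennedy, Raum and Salomon [KRS]. Our partition answers both versions, since $\sigma_R\le B^+$.

## 2. Separated equidistributed sets

Fix a scheme. Put $P=G\times H$ and regard $G$ and $H$ as commuting subgroups of $P$. The group $P$ is unimodular because it contains a lattice. Hence so are $G$ and $H$.

Let $X=\mathcal L\backslash P$, with base point $o=\mathcal L$ and invariant probability measure $\mu$. The orbit $oG$ is dense in $X$, since $\mathcal L$ projects densely to $H$. For bounded compactly supported Borel functions $\theta$, Weil's formula reads
$$\int_X\sum_{\ell\in\mathcal L}\theta(\ell z)\,d\mu(\mathcal Lz)=\frac1c\int_P\theta(z)\,dz.\tag{3}$$

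For compact $R\subseteq P$, put $M(R)=|\mathcal L\cap RR^{-1}|<\infty$. For each $z$, at most $M(R)$ lattice elements satisfy $\ell z\in R$. So (3) gives
$$\int_R|\Phi(oz)|\,dz\le c\,M(R)\,\|\Phi\|_{L^1(\mu)}.\tag{4}$$

All functions below are real valued. Let $\pi(z)\Phi(x)=\Phi(xz)$ be the representation of $P$ on $L^2(X)$. The following fact is standard.

**Lemma 1.** Every $G$-invariant vector $\xi\in L^2(X)$ is constant.

*Proof.* Let $\theta\in C_c(P)$. The vector $\pi(\theta)\xi$ is $G$-invariant because $G$ is normal in $P$. It has a continuous representative because $\xi$ lifts to a locally integrable function on $P$. As $\mu$ has full support and $oG$ is dense, $\pi(\theta)\xi$ is constant. Now let $\theta$ run through an approximate identity. ∎

The next lemma replaces the Følner condition. As in [GN], mean ergodicity is the source of equidistribution. We then spread out the averaging measure and sample from it, which yields a separated set.

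**Lemma 2.** Let $G$ be non-compact and let $V\subseteq G$ be a compact unit neighbourhood. For $j=1,\dots,q$, let $(X_j,o_j,\mu_j)$ come from a scheme over $G$, and let $\mathcal F_j\subseteq C_c(X_j)$ be compact in the supremum norm. Let $\tau>0$.

For all sufficiently large $n$ there is a set $F\subseteq G$ with $|F|=n$ such that the sets $aV$, $a\in F$, are pairwise disjoint and
$$\Big|\frac1n\sum_{a\in F}\psi(o_ja)-\int\psi\,d\mu_j\Big|\le\tau\qquad(1\le j\le q,\ \psi\in\mathcal F_j).$$

*Proof.* Approximate each $\mathcal F_j$ by a finite subset, decrease $\tau$, and list schemes repeatedly. This reduces the claim to the case $\mathcal F_j=\{\psi_j\}$. Put $\phi_j=\psi_j-\int\psi_j\,d\mu_j$.

*Step 1: averaging.* By uniform continuity, there are compact unit neighbourhoods $U_j\subseteq H_j$ with
$$|\phi_j(xu)-\phi_j(x)|\le\frac{\tau}{4q}\qquad(x\in X_j,\ u\in U_j).\tag{5}$$
Choose $\gamma>0$ such that, for all $j$,
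$$\frac{c_j\,M_j(V\times U_j)\,\gamma}{m(V)\,m_{H_j}(U_j)}\le\frac{\tau}{4q}.$$

Consider the closed convex hull of the $G$-orbit of $(\phi_1,\dots,\phi_q)$ in $\bigoplus_jL^2(X_j)$. Its unique element of least norm is $G$-invariant, and its components have mean zero. By Lemma 1 this element is $0$. So there is a finitely supported probability measure $\rho$ on $G$ with $\|\pi_j(\rho)\phi_j\|_2\le\gamma$ for all $j$.

*Step 2: spreading.* Let $n$ be given and put $Q=VV^{-1}$. Since $G$ is non-compact, we can choose inductively a set $S\subseteq G$ of $n^2$ points with
$$s^{-1}s'\notin\bigcup_{r\in\operatorname{supp}\rho}rQ^{-1}Qr^{-1}\qquad(s,s'\in S,\ s\ne s').\tag{6}$$
Let $\sigma$ be the uniform probability measure on $S$, and put
$$\Phi_j(x)=\sum_{s,r}\sigma(s)\rho(r)\,\phi_j(xsr).$$
Then $\Phi_j=\pi_j(\sigma)\pi_j(\rho)\phi_j$, so $\|\Phi_j\|_1\le\|\Phi_j\|_2\le\gamma$. Because $H_j$ commutes with $G$, the function $\Phi_j$ also satisfies (5). By (4),
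$$\frac1{m(V)}\int_V|\Phi_j(o_jv)|\,dv\le\frac{\tau}{4q}+\frac{1}{m(V)m_{H_j}(U_j)}\int_{V\times U_j}|\Phi_j(o_jz)|\,dz\le\frac{\tau}{2q}.$$
Summing over $j$, we find one $v\in V$ with $|\Phi_j(o_jv)|\le\tau/2$ for all $j$.

*Step 3: sampling.* Let $a_1,\dots,a_n$ be independent copies of $vsr$, where $s$ and $r$ are independent with laws $\sigma$ and $\rho$.

Fix $a'\in G$ and $r\in\operatorname{supp}\rho$. The set $vsrV$ meets $a'V$ only if $vsr\in a'Q$. By (6), this holds for at most one $s\in S$. Hence two of the sets $a_tV$ meet with probability at most $\binom n2n^{-2}<1/2$.

The variable $\phi_j(o_ja_t)$ has mean $\Phi_j(o_jv)$. By Chebyshev's inequality, the probability that $|\frac1n\sum_t\phi_j(o_ja_t)|>\tau$ for some $j$ is at most
$$\frac{4}{n\tau^2}\sum_j\|\phi_j\|_\infty^2.$$
This bound does not depend on $S$ or $v$, and it is less than $1/2$ for large $n$. So some outcome $F=\{a_1,\dots,a_n\}$ has both required properties. ∎

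## 3. The density formula

For compact $A\subseteq G$ and a window $W$, define a function on $X$ by
$$N_{A,W}(\mathcal Lz)=\sum_{\ell\in\mathcal L}1_{A\times W}(\ell z).$$
Since $\mathcal L$ projects injectively to $G$,
$$|\Lambda_{Wh}\cap As|=N_{A,W}\big(\mathcal L(s,h)^{-1}\big).\tag{7}$$

**Proposition 3.** For $j=1,\dots,q$, take a scheme over $G$, a window $W_j$ and a compact set $C_j\subseteq X_j$. Let $K\subseteq G$ be compact and $\varepsilon>0$. There is a compact set $A\supseteq K$ of positive measure such that, for all $j$,
$$\frac{N_{A,W_j}}{m(A)}\le d^+(W_j)+\varepsilon\ \text{ on }X_j,\qquad \frac{N_{A,W_j}}{m(A)}\ge d^-(W_j)-\varepsilon\ \text{ on }C_j.$$

*Proof.* Suppose first that $G$ is compact. In any scheme, the projection of $\mathcal L$ to $H$ is then discrete and dense. So $H$ is discrete and $X=oG$. The $G$-invariant function $N_{G,W}$ is therefore constant, and equals $m(G)m_H(W)/c$ by (3). Take $A=G$.

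Now let $G$ be non-compact. Fix a compact unit neighbourhood $V$ with $m(\partial V)=0$. A suitable superlevel set of a function in $C_c(G)$ will do. Fix $0<\delta<1/2$.

*Step 1: kernels.* Choose $\theta_j^\pm\in C_c(P_j)$ with $0\le\theta_j^-\le1_{V\times W_j}\le\theta_j^+$ and
$$\frac1{c_j}\int\theta^-_j\ge m(V)d^-(W_j)-\delta,\qquad \frac1{c_j}\int\theta^+_j\le m(V)d^+(W_j)+\delta.$$
Define continuous non-negative kernels on $X_j\times X_j$ by
$$T_j^\pm(\mathcal L_jy,\mathcal L_jz)=\sum_{\ell\in\mathcal L_j}\theta_j^\pm(y^{-1}\ell z).$$
They have three properties.

* (i) $T_j^\pm(x',x)=0$ unless $x\in x'\operatorname{supp}\theta_j^\pm$.
* (ii) $\int T_j^\pm(x',x)\,d\mu_j(x')=c_j^{-1}\int\theta_j^\pm$ for every $x$. This follows from (3) and unimodularity.
* (iii) $T_j^-(o_ja,x)\le N_{aV,W_j}(x)\le T_j^+(o_ja,x)$ for all $a\in G$.

As $x$ ranges over a compact set, the functions $T_j^\pm(\cdot,x)$ are supported in a common compact set, by (i). By joint continuity they form a norm-compact subset of $C_c(X_j)$. In particular, there is $D\ge1$ with $T_j^-(\cdot,x)\le D$ for all $j$ and all $x\in C_j$.

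*Step 2: removing points near infinity.* Put $\tau=\delta/(2qD)$. Choose $\chi_j\in C_c(X_j)$ with $0\le\chi_j\le1$ and $\int\chi_j\,d\mu_j\ge1-\tau$. Define the compact sets
$$Y_j=\operatorname{supp}\chi_j,\qquad C_j'=Y_j\operatorname{supp}\theta_j^+.$$
Apply Lemma 2 with accuracy $\tau$ to
$$\mathcal F_j=\{\chi_j\}\cup\{T_j^-(\cdot,x):x\in C_j\}\cup\{T_j^+(\cdot,x):x\in C_j'\}.$$
This gives a set $F$ of any sufficiently large size $n$. Put
$$F'=\{a\in F:\ o_ja\in Y_j\text{ for all }j\},\qquad A=F'V\cup K.$$
The estimate for $\chi_j$ shows that $o_ja\notin Y_j$ for at most $2\tau n$ points $a\in F$. Hence $|F\setminus F'|\le\delta n/D$. Since the sets $aV$ are disjoint,
$$(1-\delta)\,n\,m(V)\le m(A)\le n\,m(V)+m(K).\tag{8}$$

*Step 3: counting.* For $x\in C_j$, disjointness, (ii) and (iii) give
$$N_{A,W_j}(x)\ge\sum_{a\in F}T_j^-(o_ja,x)-D\,|F\setminus F'|\ge n\big(m(V)d^-(W_j)-3\delta\big).\tag{9}$$
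For $x\in C_j'$, we have
$$\sum_{a\in F'}T_j^+(o_ja,x)\le\sum_{a\in F}T_j^+(o_ja,x)\le n\big(m(V)d^+(W_j)+2\delta\big).$$
For $x\notin C'_j$, the sum over $F'$ vanishes by (i). Therefore, for **every** $x\in X_j$,
$$N_{A,W_j}(x)\le n\big(m(V)d^+(W_j)+2\delta\big)+M_j(K\times\overline{W_j}).\tag{10}$$
Taking first $\delta$ small and then $n$ large in (8)–(10) proves the proposition. ∎

**Proof of Theorem A.** In any scheme, $H$ has a dense subset of cardinality at most $|G|$, so $|H|\le2^{2^{|G|}}$. We can therefore fix a set of representatives for the schemes over $G$, up to isomorphism of $H$.

Call a triple consisting of one of these schemes, a window and a compact subset of $X$ a *requirement*. Index the net by $i=(\mathcal S,K,\varepsilon)$, where $\mathcal S$ is a finite set of requirements, $K\subseteq G$ is compact and $\varepsilon>0$. Direct the indices by increasing $\mathcal S$ and $K$ and decreasing $\varepsilon$. Let $A_i$ be given by Proposition 3, or be any compact unit neighbourhood containing $K$ if $\mathcal S$ is empty. Then (1) and (2) follow from (7). For a uniform scheme $X$ itself is compact, which gives (2) with $C=G\times H$.

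Now suppose $G$ is $\sigma$-compact and $H$ is second countable. Let $\mathcal W$ be the countable family of finite unions from a countable base of relatively compact open subsets of $H$, including the empty union. By regularity of Haar measure, for every window $W$ and every $\varepsilon>0$ there are $W',W''\in\mathcal W$ with
$$W'\subseteq W\subseteq W'',\qquad d^-(W')\ge d^-(W)-\varepsilon,\qquad d^+(W'')\le d^+(W)+\varepsilon.$$
So it suffices to treat windows in $\mathcal W$. Also, $X$ has a cofinal sequence of compact subsets.

A countable family of such schemes therefore gives only countably many requirements. Fix an increasing cofinal sequence $(K_n)$ of compact subsets of $G$ and put $A_0=\varnothing$. Obtain $A_n$ from Proposition 3 applied to the first $n$ requirements, with $K=K_n\cup A_{n-1}$ and $\varepsilon=1/n$. ∎

**Proof of Theorem B.** Theorem A gives $B^+_{\Lambda_W}\le d^+(W)$. For uniform schemes it also gives $B^-_{\Lambda_W}\ge d^-(W)$.

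For the other bounds, fix a compact set $A$ of positive measure. By (3), the function $N_{A,W^\circ}$ has mean $m(A)d^-(W)$. So it is at least this large at some point $\mathcal L(s,h)$. For fixed $s$, the function
$$h\mapsto N_{A,W^\circ}(\mathcal L(s,h))=\sum_\ell1_A(\ell_Gs)\,1_{W^\circ}(\ell_Hh)$$
is lower semicontinuous and integer valued. We can therefore move $h$ into the dense projection of $\mathcal L$ without decreasing the value. Then $\mathcal L(s,h)\in oG$, and (7) gives $b^+_{\Lambda_W}(A)\ge d^-(W)$.

The same argument for $N_{A,\overline W}$, using upper semicontinuity and a point where the value is at most the mean, gives $b^-_{\Lambda_W}(A)\le d^+(W)$.

Finally, $N_{A,W}$ vanishes outside the compact set $o(A\times\overline W)$. If $X$ is not compact, the dense orbit $oG$ meets the complement of this set. Hence $b^-_{\Lambda_W}(A)=0$ for every $A$. ∎

The following corollary extends the averaging formula for the autocorrelation in [BHP], and the uniform mean almost periodicity in [PRS, §8], to all locally compact groups.

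**Corollary 4.** Let $\Lambda=\Lambda_W$ be a regular model set and let $(A_i)$ be the net of Theorem A.

(i) For every $f\in C_c(G)$,
$$\lim_i\frac1{m(A_i)}\sum_{x\in\Lambda\cap A_is}\ \sum_{y\in\Lambda}f(x^{-1}y)=\frac1c\sum_{\ell\in\mathcal L}f(\ell_G)\,m_H(W\cap W\ell_H^{-1}).$$
The convergence is locally uniform in $s$, and uniform in $s$ if the scheme is uniform.

(ii) If the scheme is uniform and $\varepsilon>0$, then $\{t\in G:B^+_{\Lambda\triangle\Lambda t}\le\varepsilon\}$ is left and right relatively dense.

*Proof.* (i) The double sum equals $\sum_\ell f(\ell_G)\,|\Lambda_{W\cap W\ell_H^{-1}}\cap A_is|$. Only the finitely many $\ell$ in $\operatorname{supp}f\times W^{-1}W$ contribute, and each window $W\cap W\ell_H^{-1}$ is regular. Apply Theorem A.

(ii) Theorem B gives $B^+_{\Lambda\triangle\Lambda\ell_G}=m_H(W\triangle W\ell_H)/c$. This is at most $\varepsilon$ when $\ell_H$ lies in a small compact symmetric unit neighbourhood $U$. So the set in question contains the symmetric set $\Lambda_U$. By Theorem B, $B^-_{\Lambda_U}>0$, so $\Lambda_U$ meets every right translate of some compact set $A$. Hence $A^{-1}\Lambda_U=G=\Lambda_UA$. ∎

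## 4. Proof of Theorem C(a)

We adapt the double counting of [PRS, §4], which follows [DHZ], by inserting the modular function. We omit the subscript $\nu$.

Let $A$ and $S$ be compact sets of positive measure. Recall that $\int_E\Delta(s)^{-1}\,dm(s)=m(E^{-1})$. Fubini's theorem for Radon measures gives
$$\int_S\frac{\nu(As)}{\Delta(s)}\,dm(s)=\int_G m(S^{-1}\cap x^{-1}A)\,d\nu(x)=\int_G m(xS^{-1}\cap A)\,d\nu(x)=\int_A\nu(aS)\,dm(a).$$
Dividing by $m(A)$, we obtain
$$b^-(A)\,m(S)\le\frac1{m(A)}\int_A\nu(aS)\,dm(a)\le b^+(A)\,m(S).$$
In the first inequality, use $aS\subseteq AS$. In the second, replace $S$ by $A^{-1}S$ and use $S\subseteq aA^{-1}S$. This yields
$$b^-(A)\,m(S)\le\nu(AS),\qquad\nu(S)\le b^+(A)\,m(A^{-1}S).$$
Hence, in every locally compact group,
$$B^-\le L^-,\qquad L^+\le B^+.\tag{11}$$

*Amenable groups.* Write $A^K=\{g:Kg\subseteq A\}$. A net $(A_i)$ of compact sets of positive measure is *strong Følner* if, for every compact $K\ni e$, both $m(KA_i)/m(A_i)$ and $m(A_i^K)/m(A_i)$ tend to $1$. Every amenable locally compact group has such a net [PRS, §5].

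Let $0<d<L^-$. Choose a compact $K\ni e$ with $\nu(KS)\ge d\,m(S)$ for all compact $S$. Then, for all $s$,
$$\nu(A_is)\ge\nu(KA_i^Ks)\ge d\,m(A_i^K)\,\Delta(s).$$
Thus $\liminf b^-(A_i)\ge L^-$. Since $b^-(A_i)\le B^-\le L^-$, we get $b^-(A_i)\to B^-=L^-$.

Similarly, for finite $d>L^+$ there is a compact $K\ni e$ with $\nu(A_is)\le d\,m(KA_i)\,\Delta(s)$ for all $i$ and $s$. Thus $\limsup b^+(A_i)\le L^+$. Since $b^+(A_i)\ge B^+\ge L^+$, we get $b^+(A_i)\to B^+=L^+$.

*Non-amenable groups.* Since $I(G)=\infty$, for every $R>0$ there is a compact set $K_R$ with $m(K_RS)\ge R\,m(S)$ for all compact $S$.

If $L^-=0$, then $B^-=0$ by (11). Otherwise there are $K$ and $d>0$ with $\nu(KS)\ge d\,m(S)$ for all $S$. Applying this to the right translates of one set $S$ gives $b^-(KS)>0$, so $B^->0$. Also $\nu(KK_RS)\ge dR\,m(S)$ for all $S$ and $R$, so $L^-=\infty$.

If $L^+=\infty$, then $B^+=\infty$ by (11). Otherwise there are $K$ and $d<\infty$ with $\nu(S)\le d\,m(KS)$ for all $S$ of positive measure. Then $b^+(S)<\infty$, so $B^+<\infty$. Also $\nu(S)\le(d/R)\,m(K_RKS)$ for all such $S$ and all $R$, so $L^+=0$. ∎

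## 5. Proof of Theorem C(b)

If $G$ is amenable, then $B^-_\nu\le B^+_\nu$ follows from C(a), because $b_\nu^-(A_i)\le b_\nu^+(A_i)$. Assume from now on that $G$ is non-amenable.

### 5.1 Discrete groups

Let $m$ be counting measure. We first construct a bounded function by separating sets of means; compare the separation argument in [Ban, §3], which rests on a theorem of Emerson. We then round this function to a set.

Since $G$ is non-amenable, it has a finitely generated non-amenable subgroup. Choose one, $\Gamma=\langle g_1,\dots,g_k\rangle$, with $k$ as small as possible. Then $\Gamma_0=\langle g_1,\dots,g_{k-1}\rangle$ and $\Gamma_1=\langle g_k\rangle$ are amenable.

Let $\mathcal M_j$ be the set of left $\Gamma_j$-invariant means on $\ell^\infty(G)$. These two sets are nonempty, convex and weak\* compact. They are also disjoint. Indeed, a choice of coset representatives gives a $\Gamma$-equivariant map $G\to\Gamma$, which would push a common element forward to an invariant mean on $\Gamma$.

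By the Hahn–Banach theorem and an affine rescaling, there are $\phi:G\to[0,1]$ and numbers $\alpha<\beta$ such that every mean in $\mathcal M_0$ gives $\phi$ a value below $\alpha$, and every mean in $\mathcal M_1$ gives it a value above $\beta$.

Let $(E_n)$ be a left Følner sequence in $\Gamma_j$, and let $s_n\in G$ be arbitrary. Every weak\* cluster point of the uniform measures on $E_ns_n$ lies in $\mathcal M_j$. It follows that there are nonempty finite sets $S_0,S_1$ with
$$\sum_{g\in S_0s}\phi(g)\le\alpha|S_0|,\qquad\sum_{g\in S_1s}\phi(g)\ge\beta|S_1|\qquad(s\in G).$$
These inequalities persist when $S_j$ is replaced by a disjoint union of right translates of itself. As $G$ is infinite, we may assume that $|S_0|=|S_1|=n$ with $n$ arbitrarily large.

Put $\delta=(\beta-\alpha)/3$. Form a random set $\Lambda$ by including each $g$ independently with probability $\phi(g)$. For $j\in\{0,1\}$ and $s\in G$, consider the bad event
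$$\Big||\Lambda\cap S_js|-\sum_{g\in S_js}\phi(g)\Big|>\delta n.$$
By Hoeffding's inequality, its probability is at most $p=2\exp(-2\delta^2n)$. Each $S_js$ meets $S_{j'}s'$ for at most $2n^2$ pairs $(j',s')$.

The Lovász local lemma [AS, Ch. 5] says that finitely many events can be avoided simultaneously if each has probability at most $p$, each is mutually independent of all but at most $D$ others, and $\mathrm e\,p(D+1)\le1$. With $D=2n^2$, this condition holds for large $n$. The bad events are clopen in the compact space $\{0,1\}^G$, so some $\Lambda$ avoids all of them. Then
$$B^+_\Lambda\le\alpha+\delta<\beta-\delta\le B^-_\Lambda.$$
The set $\Lambda$ meets every $S_1s$, so it is Delone.

### 5.2 Non-discrete groups

We use Furstenberg's characterisation of amenability [Gl, Ch. III], which also underlies [KRS]. A non-amenable locally compact group acts continuously on a compact Hausdorff space $Z$ with more than one point, in such a way that the weak\* closure of the orbit of any probability measure contains all point masses.

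Fix $R>24$, a point $z_0\in Z$, and $\psi\in C(Z)$ with minimum $1$ and maximum $R$. Define $d\nu(g)=\psi(gz_0)\,dm(g)$. Then $m\le\nu\le Rm$, and
$$\frac{\nu(As)}{m(As)}=\frac1{m(A)}\int_A\psi(asz_0)\,dm(a).\tag{12}$$

Let $\varepsilon>0$. The convex hull of the functions $z\mapsto\psi(gz)$ meets the open convex set $\{f\in C(Z):\max f<1+\varepsilon\}$. Otherwise Hahn–Banach separation would give a probability measure $\lambda$ with $\int\psi(gz)\,d\lambda(z)\ge1+\varepsilon$ for all $g$, contradicting the choice of $Z$. So there are distinct $g_1,\dots,g_k$ and positive weights $p_i$ of sum $1$ with
$$\max_z\sum_ip_i\,\psi(g_iz)<1+\varepsilon.$$

The map $g\mapsto\psi(g\,\cdot)$ is norm continuous, and $m$ is non-atomic. In small disjoint neighbourhoods of the $g_i$, choose compact sets whose measures are nearly proportional to the $p_i$. By (12), their union $A$ satisfies $b^+_\nu(A)<1+\varepsilon$. The same argument applies to $-\psi$. Hence
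$$B^+_\nu=1<R=B^-_\nu.$$

It remains to produce a Delone set when $G$ is unimodular. Choose $A_0,A_1$ with $b^+_\nu(A_0)\le2$ and $b^-_\nu(A_1)\ge R/2$. By outer regularity, there is a compact symmetric unit neighbourhood $V$ with
$$m(V^4A_0\setminus A_0)\le m(A_0)/R,\qquad m(V^4A_1)\le2m(A_1).$$

Let $Y\subseteq G$ be maximal such that the sets $Vy$, $y\in Y$, are disjoint. The sets $V^2y$ form a locally finite cover of $G$. Hence there is a Borel partition $(E_y)_{y\in Y}$ of $G$ with $Vy\subseteq E_y\subseteq V^2y$.

Put $t=1/m(V)$ and $n_y=\lceil t\nu(E_y)\rceil$. These integers are bounded. Since $t\nu(E_y)\ge1$, they satisfy
$$t\nu(E_y)\le n_y\le2t\nu(E_y).$$
As $G$ is non-discrete, there is a finite set $J\subseteq V^\circ$ with $|J|\ge\max_yn_y$. Let $\Lambda$ consist of $n_y$ points from each $Jy$.

Then $V^3\Lambda=G$. Choose a unit neighbourhood $V'$ such that the sets $V'x$, $x\in J$, are disjoint and contained in $V$. The sets $V'\lambda$, $\lambda\in\Lambda$, are then disjoint as well. So $\Lambda$ is Delone.

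Every cell $E_y$ that meets a compact set $S$ lies in $V^4S$. Therefore
$$|\Lambda\cap S|\le2t\,\nu(V^4S),\qquad|\Lambda\cap V^4S|\ge t\,\nu(S).$$
Since $\nu(V^4A_0s)\le3m(A_0)$, the first inequality gives $b^+_\Lambda(A_0)\le6t$. The second, with $S=A_1s$, gives $b^-_\Lambda(V^4A_1)\ge tR/4$. Thus
$$B^+_\Lambda\le6t<tR/4\le B^-_\Lambda.$$
This completes the proof of Theorem C. ∎

## 6. Nets and sequences

The net in Theorem A cannot always be replaced by a sequence. In an uncountable direct sum of copies of $\mathbb Z/2$, with the discrete topology, every sequence of finite sets lies in a subgroup of index $2$. That subgroup is a regular model set of Beurling density $1/2$, but it has density $1$ along the sequence.

For $\sigma$-compact $G$, Theorem A provides a sequence for any countable family of schemes with second countable $H$. I do not know whether every second countable group has one sequence that works for all schemes.
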